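\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title{Unitary Representations with Finite Dimensional Bessel Models: The Tube Type Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

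\begin{abstract}
For the groups of the tube domains of dimension at least four, and all of their coverings, the irreducible unitary representations with a nonzero finite dimensional space of Bessel functionals are classified. These are also the nonsingular unitary representations of least Gelfand--Kirillov dimension. Those without a highest or lowest weight are parametrized by chains of unitary representations of the universal cover of $SL(2,\R)$. Their $K$-types are given explicitly and their Bessel models are shown to be unique. The Fourier coefficients of the corresponding automorphic forms are proved to be constant on spinor genera.
\end{abstract}

\section{Introduction.}

On the upper half plane both the holomorphic cusp forms and the cusp forms of Maass have Fourier expansions
\[
\sum_{k\neq0}a_kW(ky)e^{2\pi ikx}
\]
in which $W$ is a known function and the $a_k$ are numbers. The reason is that an irreducible representation of $SL(2,\R)$ has, up to a scalar, at most one Whittaker functional for each nontrivial character.

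On the Siegel upper half plane the integer $k$ is replaced by a symmetric matrix $T$. It defines a character $\chi_T$ of the unipotent radical of the Siegel parabolic subgroup $P=MN$. If an automorphic form generates the representation $\pi$ of the real group, its $T$-th coefficient lies in the space $Wh_T(\pi)$ of continuous functionals on the smooth vectors that transform by $\chi_T$. When $\det T\neq0$ these are the \emph{Bessel functionals}. For holomorphic forms $Wh_T(\pi)$ is finite dimensional (see [W]), and this is what makes a $q$-expansion possible. For a general $\pi$ it is infinite dimensional. So one is led to ask which kinds of automorphic forms on a tube domain have a Fourier expansion of the classical sort. In other words:

\begin{center}
\emph{For which irreducible unitary $\pi$ is $Wh_T(\pi)$ nonzero and finite dimensional?}
\end{center}

Gomez and Wallach [GW] treat representations induced from $P$. They show that for definite $T$ the Bessel functionals are in bijection with the dual of the inducing representation, and they deduce an upper bound for irreducible representations. In particular, without unitarity every finite dimensional representation of $M$ gives an example.

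In this paper we answer the question for every irreducible tube domain of dimension $D\geq4$ and every covering of its group. Let $n$ be the rank of the domain and $d$ the multiplicity of the short restricted roots. The main result (Theorem \ref{main}) says that $\pi$ has the property in question if and only if it is either
\begin{enumerate}
\item a nonsingular unitary highest or lowest weight representation, or
\item the representation $\pi_\sigma$ attached to a \emph{chain} $\sigma$.
\end{enumerate}
A chain is a sequence of at most $n$ unitary representations of the universal cover of $SL(2,\R)$ with a common Casimir eigenvalue, whose weights satisfy a congruence. The definition, and the list of $K$-types of $\pi_\sigma$, are in section 2. The $K$-types have multiplicity one, and $\dim Wh_T(\pi_\sigma)\leq1$ for nondegenerate $T$ of every signature. Thus a unitary representation with no highest or lowest weight has Bessel multiplicities $0$, $1$ or $\infty$. The last section shows that the second case is also very rigid globally. If $\pi_\sigma$ has no highest or lowest weight, then the Fourier coefficients of every square integrable automorphic form of type $\pi_\sigma$ depend only on the spinor genus, as those of the lifts of Ikeda [I] do.

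We should explain how this relates to earlier work. The unitary highest weight representations were classified by Enright, Howe and Wallach [EHW] and by Jakobsen [Ja]. The singular unitary representations of classical groups were studied by Howe [H1] and classified by Li [L]. The unitary constituents of the series induced from characters of $P$ were determined by Johnson [Jo], Sahi [S] and \O rsted and Zhang [OZ], and these constituents include all the $\pi_\sigma$ for the chains that we call regular. The new point here is the exhaustion: we begin with an arbitrary unitary representation, with no assumption on its infinitesimal character or its $K$-types. The known series turn out not to be quite enough. For the universal cover of $Sp(n,\R)$ there are also $n-1$ complementary series, containing the $K$-types $\Lambda^p\C^n\otimes\det^{c}$, and $n-1$ discrete families, none of which occurs in a representation induced from a character of $P$. We know of no earlier construction of these complementary series for $n\geq3$.

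The proof goes as follows. The stabilizer in $M$ of a definite $T$ is compact, and that of an indefinite $T$ is semisimple without compact factors. The latter has no nontrivial finite dimensional unitary representations on its identity component. In section 3 we use the algebraic results of [GW] to carry finite dimensionality from one signature to all others. It follows that either $\pi$ has a highest or lowest weight or the Lie algebras of all the stabilizers act by zero. In section 4 we show that in the second case the annihilator of $\pi$ is that of a scalar highest weight module. In section 5 we find all of the nonsingular unitary modules with this annihilator. The use of transition coefficients between $K$-types in that section follows [Jo], [S] and [OZ].

\section{The groups and the chains.}

Let $J$ be a simple Euclidean Jordan algebra with identity $e$, trace form $(\cdot,\cdot)$, determinant $\Delta$, rank $n$ and dimension
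\[
D=n+\tfrac12n(n-1)d\geq4 .
\]
Our reference for Jordan algebras is [FK]. Let $\g_o=\nb_o\oplus\m_o\oplus\n_o$ be the Lie algebra of the tube domain, with $\n_o=J$ and $\m_o$ the Lie algebra of the structure group. We drop the subscript for complexifications. Let $G$ be the simply connected group with Lie algebra $\g_o$, let $P=MN$ be the corresponding parabolic subgroup and let $M^o$ be the identity component of $M$. Let $\theta$ be the standard Cartan involution, $K$ the connected group with Lie algebra $\g_o^\theta$, and $\g=\s^-\oplus\kk\oplus\s^+$ the usual decomposition. The center of $\kk$ is spanned by $e+\theta e$.

For $T\in J$ put $\chi_T(\exp X)=e^{i(T,X)}$. We let $M$ act on the $T$'s through its action on characters. We identify $U(\n)$ with the algebra $\cO$ of polynomials in $T$, by $X\mapsto i(T,X)$. For $Y\in\m$ there is then a linear vector field $\xi_Y$ with $[Y,f]=\xi_Yf$ for $f\in\cO$. Put $\m_T=\{Y\in\m\,|\,\xi_Y(T)=0\}$. We call $T\in J_\C$ \emph{generic} if $\Delta(T)\neq0$. The generic elements form one orbit under the complex structure group, and the real ones form one $M^o$-orbit for each signature $(p,q)$. Here is the list of the algebras $\g_o$, with $\m_T\cap\m_o$ for $pq\neq0$.
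\[
\begin{array}{lccl}
\g_o & n & d & \m_T\cap\m_o\\ \hline
\mathfrak{sp}(n,\R) & \geq3 & 1 & \mathfrak{so}(p,q)\\
\mathfrak{su}(n,n) & \geq2 & 2 & \mathfrak{su}(p,q)\\
\mathfrak{so}^*(4n) & \geq2 & 4 & \mathfrak{sp}(p,q)\\
\mathfrak{e}_{7(-25)} & 3 & 8 & \mathfrak{f}_{4(-20)}\\
\mathfrak{so}(d+2,2) & 2 & \geq2 & \mathfrak{so}(d,1)
\end{array}
\]
We will use two consequences of the list.

\smallskip
(A) If $T$ is generic then $\m_T$ is semisimple, and its space of invariants in $\nb$ is one dimensional.

(B) If $T$ is real, generic and indefinite then $\m_T\cap\m_o$ has no compact ideal. It is therefore spanned by its hyperbolic elements.
\smallskip

\noindent The condition $D\geq4$ omits only $\mathfrak{sl}(2,\R)$ and $\mathfrak{sp}(2,\R)$. For the latter $\m_T$ is one dimensional and (A) fails.

Let $(\pi,H)$ be an irreducible unitary representation of $G$. Its space $V$ of $K$-finite vectors is an admissible simple $U(\g)$-module that is dense in $H^\infty$ and determines $\pi$. Every unitarizable simple $(\g,K)$-module arises in this way [HC]. For $T\in J$ we set
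\[
Wh_T(\pi)=\{\lambda\in(H^\infty)'\,|\,\lambda(\pi(x)v)=\chi_T(x)\lambda(v),\ x\in N\}.
\]
Following Howe, we call $\pi$ \emph{nonsingular} if $\Delta V\neq0$. In that case $\Delta$ is injective on $V$. Indeed, $ad\,\Delta$ is locally nilpotent on $U(\g)$, so the vectors killed by a power of $\Delta$ form a submodule. Since $\Delta$ is a symmetric operator, they are killed by $\Delta$ itself.

We now describe the parameters. A nontrivial irreducible unitary representation of the universal cover of $SL(2,\R)$ is determined by its Casimir parameter $s^2\in\R$ and its set of weights. With
\[
\omega(t)=(t+1)^2-s^2,
\]
there are three kinds:
\begin{itemize}
\item \emph{lowest weight}: the weights are $l,l+2,\dots$, with $l>0$ and $(l-1)^2=s^2$;
\item \emph{highest weight}: the weights are $-l,-l-2,\dots$, with $l$ as before;
\item \emph{two sided}: the weights form a coset of $2\Z$ in $\R$ on which $\omega>0$.
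\end{itemize}

A \emph{chain} $\sigma$ consists of integers $0\leq a\leq b\leq n$ and such representations $\sigma_i$, for $\max(a,1)\leq i\leq\min(b+1,n)$, subject to the following conditions.
\begin{enumerate}
\item All of the $\sigma_i$ have the same $s^2$.
\item $\sigma_a$ has a lowest weight (if $a\geq1$), $\sigma_{b+1}$ has a highest weight (if $b<n$), and $\sigma_i$ is two sided for $a<i\leq b$.
\item Let $\eta_i\in\R/2\Z$ be the class of the weights of $\sigma_i$. Either $\eta_{i+1}=\eta_i-d$ throughout, and the chain is called \emph{regular}; or $d=1$, $0<a=b<n$ and $\eta_{a+1}=\eta_a$, and it is called \emph{exceptional}.
\end{enumerate}
We define the remaining $\eta_i$, $1\leq i\leq n$, by the rule $\eta_{i+1}=\eta_i-d$, and we set
\[
\Sigma(\sigma)=\left\{y\in\R^n\ \left|\ \begin{array}{c} y_i\in\eta_i,\quad y_i-y_{i+1}\geq d,\\ y_i\text{ is a weight of }\sigma_i\text{ when }\sigma_i\text{ is defined}\end{array}\right.\right\}.
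\]

Fix a Jordan frame $c_1,\dots,c_n$. Take a Cartan subalgebra of $\kk$ spanned by the $c_i+\theta c_i$ and a subspace of $\kk\cap\m$. Let $\gamma_1,\dots,\gamma_n$ be the corresponding strongly orthogonal roots in $\s^+$. A compact root projects on their span either to $0$ or to some $\frac12(\gamma_i-\gamma_j)$, and each of the latter has multiplicity $d$. We choose positive compact roots so that those with $i<j$ are positive. For $y\in\C^n$ put
\[
\mu(y)=\tfrac12\sum_i\left(y_i-\tfrac d2(n+1-2i)\right)\gamma_i .
\]
This weight is dominant integral for $\kk$ exactly when every $y_i-y_{i+1}$ lies in $d+2\Z_{\geq0}$ (if $d\geq2$) or in $1+\Z_{\geq0}$ (if $d=1$). We then call $y$ \emph{admissible}, and we write $F_y$ for the $K$-type with highest weight $\mu(y)$. The representation $\pi_\sigma$ will have the $K$-types $F_y$, $y\in\Sigma(\sigma)$.

Here are some examples.

1. The chains with $a=b=n$ give the scalar lowest weight representations in the continuous part of the Wallach set. Those with $a=b=0$ give their duals.

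2. The chains with $a=0$, $b=n$ give the irreducible unitary and complementary degenerate principal series.

3. In an exceptional chain write $p=a=b$, and let $l_+$ and $-l_-$ be the extreme weights of $\sigma_p$ and $\sigma_{p+1}$. Then either $l_+=l_-$ is a positive integer, or $l_+=l$ and $l_-=2-l$ with $0<l<2$. The second possibility gives the complementary series of the introduction. It contains the $K$-type $\Lambda^p\C^n\otimes\det^{\,l+p-(n+3)/2}$.

\section{Some spectral theory.}

Let $\cS$ be the space of polynomial maps $Y(T)=\sum f_j(T)Y_j$ from $J_\C$ to $\m$ such that $Y(T)\in\m_T$ for all $T$. We identify such a map with the element $u=\sum f_jY_j$ of $U(\g)$. The $\cO$-module $\cS$ has a finite set of generators $u_1,\dots,u_r$ that are \emph{real}, in the sense that they map $J$ to $\m_o$. Their values span $\m_T$ at every generic $T$, since the $\m_T$ form a vector bundle over the affine variety of generic elements.

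Since $\sum f_j\xi_{Y_j}=0$, the element $u$ commutes with $\cO$. By (A) the field $\xi_{Y(T)}$ has divergence $0$ for generic $T$. Taking the divergence of $\sum f_j\xi_{Y_j}$ therefore gives $\sum\xi_{Y_j}f_j=0$. Hence $u=\sum Y_jf_j$, and a real $u$ is skew symmetric in every unitary representation.

In the rest of this section $\pi$ is irreducible and unitary, and $E$ is the spectral measure of $\pi|_N$ on $J$. For $\phi\in C_c^\infty(J)$ we also write $\phi$ for the operator $\int\phi\,dE$. It is the integral of $\pi|_N$ against a Schwartz function, so it preserves $H^\infty$. We have $[Y,\phi]=\xi_Y\phi$ for $Y\in\m$, so $\phi$ commutes with $\cS$.

\begin{lemma}\label{local}
Let $v\in V$.

(a) If $U\subset J$ is open, $E(U)\neq0$ and $E(U)v=0$, then $v=0$.

(b) Let $T_o\in J$ be generic with $Wh_{T_o}(\pi)\neq0$. If $\lambda(v)=0$ for all $T\in M^oT_o$ and all $\lambda\in Wh_T(\pi)$, then $v=0$.
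\end{lemma}

\begin{proof}
(a) For $X\in\g$ the function $Z\mapsto Ad(\exp Z)X$ is a polynomial on $\n_o$. Hence on $H^\infty$ we have $\phi X=\sum_\alpha X_\alpha\,(\partial^\alpha\phi)$, a finite sum with $X_\alpha\in\g$. Applying this to all $\phi\in C_c^\infty(U)$ shows that the kernel of $E(U)$ in $V$ is a submodule. It is not $V$, because $V$ is dense.

(b) Let $\mathcal N=U(\g)Wh_{T_o}(\pi)\subset(H^\infty)'$. On $\mathcal N$ the algebra $\n$ acts by a generic character plus locally nilpotent operators. Let $\mathcal N_j$ be the subspace killed by all products of $j$ of these operators, so that $\mathcal N_1=Wh_{T_o}(\pi)$. In section 3 of [GW] an element $Q\in U(\g)$ is constructed, for any generic complex character, such that
\[
Q\mathcal N_{j+1}\subset\m\mathcal N_j,\qquad(Q-j)\mathcal N_{j+1}\subset\mathcal N_j .
\]
By induction, $\mathcal N=U(\m)Wh_{T_o}(\pi)$. Differentiating the hypothesis, we see that $\mathcal N$ vanishes on $v$. Thus $Wh_{T_o}(\pi)$ vanishes on $U(\g)v$, which is dense unless $v=0$.
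\end{proof}

The next lemma transports finite dimensionality from one signature to the others.

\begin{lemma}\label{equation}
Suppose that $0<\dim Wh_{T_o}(\pi)<\infty$ for some generic $T_o\in J$. Then there are polynomials $p_0=1,p_1,\dots,p_k$ on $\m$, nonnegative on hyperbolic elements of $\m_o$, with the following property. If $\phi_1,\dots,\phi_r\in C_c^\infty(J)$, $u=\sum\phi_ju_j$, and $Y(T)\in\m_T$ is the value of $u$ at $T$, then
\begin{equation}\label{eq:monic}
\sum_{i=0}^kp_i(Y(T))\,(-u^2)^{k-i}=0\quad\text{on }H^\infty .
\end{equation}
\end{lemma}

\begin{proof}
The semisimple algebra $\m_{T_o}$ acts on $W=Wh_{T_o}(\pi)$. Choose positive integers $g,h$ such that $g$ times any weight of $W$ is a sum of at most $h$ roots. For $Y\in\m$ put
\[
p(t,Y)=\det\left(t-g^{-1}Y\,|\,\m^{\otimes h}\right)^{2\dim W}.
\]
Since $\m$ is self dual, $p(t,Y)=\prod_{j=1}^k(t^2-t_j^2)$, where the $t_j$ are real if $Y$ is hyperbolic. Thus $(-1)^kp(t,Y)=\sum p_i(Y)(-t^2)^{k-i}$, with $p_i$ of the asserted sign. If $Y\in\m_{T_o}$ then $p(Y,Y)$ kills $W$. By conjugation, if $T\in M^oT_o$ and $Y\in\m_T$ then $p(Y,Y)$ kills $Wh_T(\pi)$.

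First let the $\phi_j$ be constants. Then the left side of (\ref{eq:monic}) is an element $z(\phi)=\sum_\alpha\phi^\alpha z_\alpha$ of $U(\g)$. For $\lambda\in Wh_T(\pi)$ we have $\lambda\circ u=\lambda\circ Y(T)\in Wh_T(\pi)$. Hence $\lambda(z(\phi)v)=0$ for $T\in M^oT_o$ and $v\in V$. By Lemma \ref{local}(b), $z(\phi)V=0$. So every $z_\alpha$ kills $V$, and therefore $H^\infty$.

Now let the $\phi_j$ be functions. They commute with $\cO$, with $\cS$ and with each other. Hence the left side of (\ref{eq:monic}) is still $\sum_\alpha\phi^\alpha z_\alpha$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\pi$ be nonsingular, with neither a highest nor a lowest weight.

(a) The support of $E$ contains a generic indefinite element.

(b) If $0<\dim Wh_{T_o}(\pi)<\infty$ for some generic $T_o\in J$, then $\cS V=0$.
\end{proposition}

\begin{proof}
(a) Let $U$ be the open set of all $T$ with both a positive and a negative eigenvalue. Suppose that $E(U)=0$. Then $E$ is supported in $C\cup-C$, where $C$ is the closed positive cone. By the Mautner phenomenon [M], $\exp(\R c_1)$ fixes no nonzero vector. Therefore
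\[
E(C)=E(\{T\,|\,(T,c_1)>0\}).
\]
The left side commutes with $M^oN$. The right side commutes with $\exp(\R\theta c_2)$, because $[c_1,\theta c_2]=0$. These groups generate $G$, so $E(C)$ is $0$ or $1$. Thus $-i\,d\pi(e)$ is semidefinite. Since $\theta e$ is conjugate to $e$ under $K$, so is $-i\,d\pi(e+\theta e)$. But then some $K$-type is killed by $\s^+$ or by $\s^-$, contrary to our assumption.

Hence $E(U)\neq0$. If the support of $E$ contained no generic point of $U$, we would have $E(U)\Delta V=0$. Lemma \ref{local}(a) would then give $\Delta V=0$.

(b) Let $T_1$ be a point as in (a). On a neighborhood $U_1$ of $T_1$ choose a smooth map $T\mapsto m(T)\in M^o$ with $m(T)T_1=T$. Let $Y_1\in\m_{T_1}\cap\m_o$ be hyperbolic and let $\phi\in C_c^\infty(U_1)$ be real. The map $Y(T)=\phi(T)Ad(m(T))Y_1$ has hyperbolic values, and it is of the form $u=\sum\phi_ju_j$ with real $\phi_j\in C_c^\infty(U_1)$. The operator $u$ is skew symmetric, so (\ref{eq:monic}) gives
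\[
\sum_{i=0}^k\left\langle p_i(Y(T))\,u^{k-i}v,\,u^{k-i}v\right\rangle=0,\qquad v\in H^\infty .
\]
Every term is nonnegative. Hence $u^k=0$, and by skew symmetry $u=0$.

By (B) we can let $Y_1$ run through a basis of $\m_{T_1}$. The maps $Ad(m(T))Y_1$ then form a frame over $U_1$. It follows that $\phi\,u=0$ for every $u\in\cS$ and every $\phi\in C_c^\infty(U_1)$. So $E(U_1)\cS V=0$, and Lemma \ref{local}(a) completes the proof.
\end{proof}

\section{The annihilator.}

For $\nu\in\C$ let $\rho_\nu$ be the action of $\g$ on the polynomials on $J_\C$ obtained by continuation of the scalar holomorphic discrete series. Here $\s^-$ acts by constant vector fields, $\kk$ acts by linear vector fields plus the character $\frac\nu2\sum\gamma_i$, and $\s^+$ acts by first order operators with polynomial coefficients. We regard $\rho_\nu$ as a homomorphism of $U(\g)$ into the Weyl algebra, and we write
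\[
\nu=\frac Dn+s,\qquad I_s=\ker\rho_\nu .
\]
Note that $U(\g)/I_s$ is a domain. The Casimir operator acts under $\rho_\nu$ by a fixed nonzero real multiple of $\nu(\nu-2D/n)=s^2-(D/n)^2$. We say that a $\g$-module has \emph{parameter} $s^2$ if the Casimir operator acts on it by this scalar. An irreducible unitary representation has a real parameter.

Let $\cO'=\cO[\Delta^{-1}]$ and let $\cD$ be the ring of differential operators on $\cO'$, which is a simple ring. Compose $\rho_\nu$ with a Cayley transform that takes $\n$ to $\s^-$ and $\m$ to $\kk$. Follow this with the Fourier transform and with conjugation by a suitable complex power of $\Delta$. The result is a homomorphism
\[
\beta_s:U(\g)\longrightarrow\cD,\qquad\beta_s(f)=f\ \ (f\in\cO),\qquad\beta_s(Y)=\xi_Y\ \ (Y\in\m).
\]
Its kernel is $I_s$, since two sided ideals are stable under inner automorphisms. In particular $\cS\subset I_s$ and $\Delta\notin I_s$. Up to the conjugation, $\beta_s(\nb)$ consists of the Bessel operators of [FK, Chapter XV], but we will not need a formula for them.

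\begin{proposition}\label{ann}
Let $V$ be a nonzero $\g$-module with parameter $s^2$ on which $\Delta$ is injective and $\cS$ acts by $0$. Then the annihilator of $V$ is $I_s$.
\end{proposition}

\begin{proof}
Since $ad\,\Delta$ is locally nilpotent, $V'=\cO'\otimes_\cO V$ is a $\g$-module that contains $V$ and has the same annihilator. The map $\cO'\otimes\m\to Der(\cO')$ is surjective, and its kernel is $\cO'\cS$. So $V'$ is a $\cD$-module, with $\xi_Y$ acting as $Y$. For $X\in\nb$ consider the operator
\[
\delta(X)=X-\beta_s(X)
\]
on $V'$. Since $[\n,\nb]\subset\m$, it commutes with $\cO'$. Also $[Y,\delta(X)]=\delta([Y,X])$ for $Y\in\m$. Extend $\delta$ to an $\cO'$-linear map on $\cO'\otimes\nb$. If $u=\sum f_jY_j\in\cS$, then
\[
\delta\left(\sum f_j\otimes[Y_j,X]\right)=[u,\delta(X)]=0 .
\]
The values of these elements of $\cO'\otimes\nb$ at a generic $T$ span $[\m_T,\nb]$.

Let $Z_j$ and $X_j$ be dual bases of $\n$ and $\nb$. The Casimir operator is $2\sum Z_jX_j$ plus an element of $U(\m)$. It acts on $V'$ by the same scalar as its image under $\beta_s$. Hence $\delta(\sum Z_j\otimes X_j)=0$. The value of $\sum Z_j\otimes X_j$ at $T$ is a nonzero $\m_T$-invariant, so by (A) it spans a complement to $[\m_T,\nb]$.

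The kernel of $\delta$ thus spans $\nb$ at every generic point, and so $\delta=0$. This means that $U(\g)$ acts on $V'$ through $\beta_s$. Since $\cD$ is simple it acts faithfully on $V'$, and the result follows.
\end{proof}

Let $u\mapsto u^*$ be the conjugate linear antiautomorphism of $U(\g)$ that is $-1$ on $\g_o$. It preserves $\cS$ and fixes $\Delta$. Applying the proposition to the modules $U(\g)/I_s$ and $U(\g)/I_s^*$ we obtain
\begin{equation}\label{eq:sym}
I_{-s}=I_s,\qquad I_s^*=I_{\bar s}.
\end{equation}

\section{The $K$-types.}

The polynomials on $J_\C$ are the direct sum of inequivalent irreducible $K$-modules $\mathcal P_m$, indexed by partitions $m=(m_1,\dots,m_n)$. Under $\rho_\nu$ the space $\mathcal P_m$ is $F_y$, with
\[
y_i=2m_i+\nu+\tfrac d2(n+1-2i).
\]
If $u\in U(\g)^K$ then $\rho_\nu(u)$ is an invariant differential operator. So it acts on $\mathcal P_m$ by $\hat u(y)$, where $\hat u$ is a symmetric polynomial [FK, Chapter XIV]. The homomorphism $u\mapsto\hat u$ has kernel $U(\g)^K\cap I_s$.

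Let $\rho_\kk$ be half the sum of the positive compact roots, and let $\rho_0$ be half the sum of those that are orthogonal to every $\gamma_i$. Then
\[
\mu(y)+\rho_\kk=\tfrac12\sum y_i\gamma_i+\rho_0 ,
\]
and for $f$ in the center $Z(\kk)$ of $U(\kk)$ the number $\hat f(y)$ is the value at $f$ of the corresponding infinitesimal character. In particular, $\C[y]$ is a finite module over the image of $Z(\kk)$.

\begin{lemma}\label{ktypes}
(a) If $f\mapsto\hat f(y)$ is the infinitesimal character of a $K$-type $F$, then a permutation $y'$ of $y$ is admissible and $F=F_{y'}$.

(b) Let $V$ be a simple $(\g,K)$-module killed by $I_s$. Then every $K$-type of $V$ is an $F_y$ and has multiplicity one, and $u\in U(\g)^K$ acts on it by $\hat u(y)$. Two such modules with a $K$-type in common are isomorphic.
\end{lemma}

\begin{proof}
(a) The weight $\Lambda=\mu(y)+\rho_\kk$ is regular and integral for $\kk$, so it defines a positive system. Let $\mathfrak l\subset\kk$ be the Levi subalgebra whose roots are orthogonal to the $\gamma_i$. On the simple coroots of $\mathfrak l$ the weight $\Lambda$ takes the value $1$, so they are simple for the new positive system. Therefore $\langle\Lambda,\alpha\rangle$ has constant sign as $\alpha$ runs through the roots in an irreducible $\mathfrak l$-submodule of $\kk/\mathfrak l$. These roots have a common projection $\frac12(\gamma_i-\gamma_j)$, and their sum is orthogonal to $\rho_0$. Hence $y_i-y_j$ is real, and it has that same sign.

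We may permute the $y_i$, since the $\hat f$ are symmetric. If we arrange that $y_i-y_j>0$ for $i<j$, then $\Lambda$ is dominant. So $\mu(y)$ is the highest weight of $F$.

(b) If $F$ occurs in $V$ then $Hom_K(F,V)$ is a simple $U(\g)^K$-module, and it determines $V$ [LM]. The algebra $U(\g)^K$ acts through its image in $\C[y]$. This image is finitely generated and $\C[y]$ is integral over it. So the module is one dimensional and is given by evaluation at a point $y$. By (a) we may assume that $F=F_y$, and then $y$ is determined by $F$.
\end{proof}

Let $V$ be as in (b), and let $\Sigma$ be the set of $y$ for which $F_y$ occurs in $V$. Let $z_j$ be orthonormal coordinates on $J$, and let $X_j$ be the basis of $\s^+$ with $\rho_\nu(X_j^*)=\partial/\partial z_j$. For $y,y'\in\Sigma$ let $A(y,y')$ be the scalar by which $\sum_jX_j^*P_{y'}X_j$ acts on $F_y$, where $P_{y'}$ is the projection on $F_{y'}$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and put
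\[
C_i(y)=\prod_{j\neq i}\frac{y_i-y_j+d}{y_i-y_j}.
\]
If $y$ and $y+2e_i$ are admissible then $C_i(y)>0$. If in addition $\omega(y_i)\neq0$, we say that they are joined by an \emph{edge}, with \emph{label} $\omega(y_i)$.

\begin{lemma}\label{edges}
(a) For $y,y'\in\Sigma$ we have $A(y,y')=\frac14\omega(y_i)C_i(y)$ if $y'=y+2e_i$, and $A(y,y')=0$ if $y'$ is not of this form.

(b) If one end of an edge is in $\Sigma$, then so is the other.

(c) If $d=1$, $y\in\Sigma$ and $y_{i-1}-y_i=2$, then $\omega(y_i)=0$.
\end{lemma}

\begin{proof}
For $f\in Z(\kk)$ put $u_f=\sum_jX_j^*fX_j\in U(\g)^K$. We first show that
\begin{equation}\label{eq:pieri}
\hat u_f(y)=\tfrac14\sum_i\omega(y_i)C_i(y)\hat f(y+2e_i)
\end{equation}
whenever the $y_i$ are distinct. After clearing denominators this is a polynomial identity in $y$ and $\nu$. So it suffices to check it on $\mathcal P_m$ for large real $\nu$, when $\rho_\nu$ is unitary.

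Let $(\nu)_m=\prod_i(\nu-\frac d2(i-1))_{m_i}$. By the theorem of Faraut and Kor\'anyi [FK, Chapter XIII], the invariant inner product on $\mathcal P_m$ is $(\nu)_m^{-1}$ times the Fischer product. For $\nu=D/n$ this is the inner product of $L^2$ of the Shilov boundary. In the Fischer product $z_j$ is adjoint to $\partial/\partial z_j$. So for $v\in\mathcal P_m$ the component of $X_jv$ in $\mathcal P_{m+e_i}$ is $(\nu)_{m+e_i}/(\nu)_m$ times that of $z_jv$, and there are no other components.

The spherical polynomials satisfy the Pieri formula $(\operatorname{tr}z)\varphi_m=\sum_iC_i(y)\varphi_{m+e_i}$, see [Z]. As $(\dim\mathcal P_m)\varphi_m$ gives the reproducing kernel of $\mathcal P_m$ on the Shilov boundary, this says that $\sum_j\|(z_jv)_{m+e_i}\|^2=C_i(y)\|v\|^2$ for the boundary norm. For the invariant norm we get
\[
\frac{\sum_j\|(X_jv)_{m+e_i}\|^2}{\|v\|^2}=\frac{(\nu)_{m+e_i}}{(\nu)_m}\,\frac{(D/n)_{m+e_i}}{(D/n)_m}\,C_i(y)=\frac{y_i+1+s}2\cdot\frac{y_i+1-s}2\,C_i(y).
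\]
This proves (\ref{eq:pieri}).

Now let $y\in\Sigma$. By Lemma \ref{ktypes}(b), the left side of (\ref{eq:pieri}) equals $\sum_{y'}A(y,y')\hat f(y')$. Distinct characters of $Z(\kk)$ are linearly independent, and the points $y+2e_i$ are separated by the Casimir operator of $\kk$. So we may compare terms. If $C_i(y)\neq0$, then either $y+2e_i$ is admissible, or $d=1$ and $y_{i-1}-y_i=2$. In the latter case $C_i(y)$ is indeed nonzero, while $y+2e_i$ has two equal entries. By Lemma \ref{ktypes}(a) its character then belongs to no $K$-type. This gives (a), (c), and the half of (b) that goes from $y$ to $y+2e_i$.

Let $\tau$ be the automorphism of $\g_o$ that is $1$ on $\m_o$ and $-1$ on $\n_o\oplus\nb_o$. It is inner on $\g$, it preserves $\kk$ and it sends $\gamma_i$ to $-\gamma_i$. So the twist $V^\tau$ is killed by $I_s$, and the twist of $F_y$ is its dual $F_{(-y_n,\dots,-y_1)}$. Since $\omega(-t)=\omega(t-2)$, the other half of (b) follows from the first half applied to $V^\tau$.
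\end{proof}

\begin{lemma}\label{unitary}
Suppose that $s^2$ is real and that $\Sigma$ contains a real point. Then $\Sigma$ is a connected component of the graph of admissible points. The module $V$ is unitarizable if and only if all of the edges in $\Sigma$ have positive labels. In that case it is nonsingular if and only if $\Sigma$ is Zariski dense in $\C^n$.
\end{lemma}

\begin{proof}
By (\ref{eq:sym}) the Hermitian dual of $V$ is killed by $I_s$, and it has a $K$-type in common with $V$. So $V$ has a nondegenerate invariant Hermitian form, which is definite on each $K$-type. For $v\in F_y$,
\[
A(y,y')\langle v,v\rangle=\sum_j\langle P_{y'}X_jv,P_{y'}X_jv\rangle .
\]
Thus $\s^+F_y$ has a component in $F_{y'}$ only if $A(y,y')\neq0$. The same holds, by adjunction, for the component of $\s^-F_{y'}$ in $F_y$. As $V$ is simple, $\Sigma$ is connected, and by Lemma \ref{edges}(b) it is a component. The formula also shows that the form has the same sign at the two ends of an edge exactly when the label is positive.

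Suppose that $V$ is unitary and nonsingular. By Proposition \ref{ann} its annihilator is $I_s$, so no nonzero $\hat f$ vanishes on $\Sigma$. By integrality no nonzero polynomial does. Suppose instead that $\Delta V=0$. Then $V$ is also killed by the Cayley transforms $\Delta^\pm\in U(\s^\pm)$ of $\Delta$. The product $u=\Delta^-\Delta^+$ is $K$-invariant. It is not in $I_s$, because $U(\g)/I_s$ is a domain. So $\hat u$ is a nonzero polynomial that vanishes on $\Sigma$.
\end{proof}

\begin{proposition}\label{list}
For every chain $\sigma$, with Casimir parameter $s^2$, there is a unique irreducible unitary representation $\pi_\sigma$ that is killed by $I_s$ and has $\Sigma=\Sigma(\sigma)$. The $\pi_\sigma$ are nonsingular and pairwise inequivalent. Every nonsingular irreducible unitary representation that is killed by some $I_s$ is one of them.
\end{proposition}

\begin{proof}
We begin with the components of the graph. Let $s^2$ be real and let $y^o$ be real and admissible. Let $S_i$ be the largest progression of step $2$ through $y^o_i$ such that $\omega(t)\neq0$ whenever $t,t+2\in S_i$. The component $\Sigma$ of $y^o$ consists of the admissible points of $S_1\times\dots\times S_n$. Indeed, the coordinatewise minimum of two such points is another, and it is reached from either by repeatedly lowering the last coordinate that is too large.

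Let $a$ be the largest $i$ for which $S_i$ is bounded below, or $0$ if there is none. Let $b+1$ be the smallest $i$ for which $S_i$ is bounded above, or $n+1$ if there is none. If $a>b$ then $y_a$ takes finitely many values on $\Sigma$. If $a\leq b$ then $\Sigma$ is stable under translation by $2(e_1+\dots+e_j)$ for $j\leq a$ and by $-2(e_j+\dots+e_n)$ for $j>a$. So $\Sigma$ is Zariski dense if and only if $a\leq b$.

\emph{Exhaustion.} Let $\Sigma$ come from a nonsingular unitary representation, so that $a\leq b$. Let $\max(a,1)\leq i\leq\min(b+1,n)$. The coordinates before $y_i$ can be made arbitrarily large, and those after it arbitrarily negative. So every step of $S_i$ occurs in an edge of $\Sigma$, and $\omega(t)>0$ whenever $t,t+2\in S_i$. If $S_a=\{l,l+2,\dots\}$ then $\omega(l-2)=0$, and so $\omega(l)=4l$ and $l>0$. The same argument applies to $S_{b+1}$. Hence these $S_i$ are the sets of weights of unitary representations $\sigma_i$ that satisfy conditions 1 and 2 for a chain.

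Condition 3 is part of admissibility, unless $d=1$ and some $y_i-y_{i+1}$ is even. Suppose that this happens. If $S_{i+1}$ were unbounded above, or $S_i$ unbounded below, then $\Sigma$ would contain a point with $y_i=y_{i+1}+2$. By Lemma \ref{edges}(c) we would have $\omega(y_{i+1})=0$. This says that $y_{i+1}=\max S_{i+1}$ and $y_i=\min S_i$, a contradiction. So $b\leq i\leq a$, which forces $i=a=b$, and the chain is exceptional.

If $l$ is the lowest weight of $\sigma_a$ then $\omega(t)>0$ for all real $t\geq l$. So for $i<a$ the condition $y_i\in S_i$ follows from $y_i\in\eta_i$ and $y_i>y_a$. The same is true for $i>b+1$. Hence $\Sigma=\Sigma(\sigma)$.

\emph{Existence.} The last observation also shows that, for any chain, $\Sigma(\sigma)$ is a Zariski dense component with positive labels. By Lemma \ref{unitary} it is enough to find a $(\g,K)$-module killed by $I_s$ that contains one $F_y$ with $y\in\Sigma(\sigma)$. We can then take a simple subquotient that contains $F_y$. We use modules over the Weyl algebra, with $\g$ acting through $\rho_\nu$.

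For a regular chain we use $\Delta^t\C[J_\C][\Delta^{-1}]$ with $t\in\C$. It contains the $K$-types $\Delta^{t+j}\mathcal P_m$, $j\in\Z$. Every $F_y$ with all $y_i-y_{i+1}\in d+2\Z_{\geq0}$ is obtained for some $t$.

For an exceptional chain put $p=a$ and $q=n-p$. By (\ref{eq:sym}) we may choose the sign of $s$ so that the highest weight of $\sigma_{p+1}$ is $s-1$. Now $J_\C$ is the space of complex symmetric matrices. Let $Z$ be the $GL(n,\C)$-orbit of matrices of rank $p$. Its stabilizer has two components, and we let $\tilde Z$ be the corresponding double cover. The upper left $p\times p$ minor $\Delta_p$ has a regular square root on $\tilde Z$. We use the global sections of the $D$-module direct image, in degree $0$, of the structure sheaf of $\tilde Z$. (These equivariant $D$-modules are studied in [R].) The group $GL(n,\C)$ acts algebraically on this module. It contains the sections over $\tilde Z$ of the determinant of the normal bundle.

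Where $\Delta_p\neq0$, the orbit $Z$ is defined by the vanishing of the $q\times q$ Schur complement $w$. The delta function $\delta(w)$ generates that line bundle there. So $\Delta_p^{t/2}\delta(w)$ extends to all of $\tilde Z$ for every sufficiently large integer $t$. The unipotent group that fixes the upper left minors transforms $w$ linearly, with determinant $1$. Hence this section is a highest weight vector. Its weight for the linear action is
\[
\frac t2\sum_{i\leq p}\gamma_i-\frac{q+1}2\sum_{i>p}\gamma_i .
\]
With $\nu=\frac{n+1}2+s$, it generates $F_y$, where
\[
y=(s+t+n,\dots,s+t+q+1,\ s-1,\dots,s-q).
\]
If $t$ is large and $t\equiv q\pmod2$, this point is in $\Sigma(\sigma)$.

Uniqueness is Lemma \ref{ktypes}(b). Finally, $\pi_\sigma$ determines $s^2$ and $\Sigma(\sigma)$, and these determine $a$, $b$ and the $\sigma_i$.
\end{proof}

Each series induced from a character of $P$ is killed by some $I_s$. The $K$-types of these series are the $F_y$ with all $y_i-y_{i+1}\in d+2\Z_{\geq0}$ [S]. So by Lemma \ref{ktypes}(b), $\pi_\sigma$ is a constituent of such a series exactly when $\sigma$ is regular.

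\section{The main theorem.}

\begin{theorem}\label{main}
Let $\pi$ be an irreducible unitary representation of $G$.
\begin{description}
\item[i)] The following are equivalent.

(a) $0<\dim Wh_T(\pi)<\infty$ for some generic $T\in J$.

(b) $\pi$ is nonsingular and its Gelfand--Kirillov dimension is at most $D$.

(c) $\pi$ is a nonsingular highest or lowest weight representation, or $\pi\cong\pi_\sigma$ for a chain $\sigma$.

If they hold, then $Wh_T(\pi)$ is finite dimensional for every generic $T\in J$.

\item[ii)] The $\pi_\sigma$ are pairwise inequivalent, and
\[
\pi_\sigma|_K=\bigoplus_{y\in\Sigma(\sigma)}F_y,\qquad\dim Wh_T(\pi_\sigma)\leq1\quad\text{for every generic }T\in J .
\]
\end{description}
\end{theorem}

\begin{corollary}
If an irreducible unitary representation of $G$ has neither a highest nor a lowest weight, then each of its spaces of Bessel functionals has dimension $0$, $1$ or $\infty$. If one of them has dimension $1$, then all $K$-types have multiplicity one.
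\end{corollary}

\begin{proof}[Proof (of theorem)]
Assume (a). Since $\lambda\circ\Delta=\Delta(T)\lambda$ for $\lambda\in Wh_T(\pi)$, the representation is nonsingular. Now (c) follows from Propositions \ref{dichotomy}, \ref{ann} and \ref{list}.

Assume (c). A highest or lowest weight module is finitely generated over $U(\s^-)$ or $U(\s^+)$, and $\dim\s^\pm=D$. In $\pi_\sigma$, the elements of $U(\g)$ of degree at most $k$ take a given $K$-type into $O(k^n)$ others, each of dimension $O(k^{D-n})$. So (b) holds.

Assume (b). The Hilbert polynomial of $V$ has degree at most $D$, and $\cO$ is a polynomial ring in $D$ variables. So $V$ has finite rank over $\cO$. Since $V$ has countable dimension, its fiber at $T$ is finite dimensional for all $T$ outside a countable union of hypersurfaces. The space $Wh_T(\pi)$ injects into the dual of this fiber, and its dimension is constant on $M^o$-orbits. Hence it is finite dimensional for every generic $T\in J$.

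For $v,w\in H^\infty$ let $\mu_{v,w}$ be the measure $\langle E(\cdot)v,w\rangle$. For $Y\in\m_o$ we have
\[
\int\xi_Y\phi\,d\mu_{v,w}=-\int\phi\,d\mu_{Yv,w}-\int\phi\,d\mu_{v,Yw}.
\]
On the generic set the $\xi_Y$ span the tangent spaces, so there all derivatives of $\mu_{v,w}$ are measures. By the Sobolev lemma $\mu_{v,w}$ has a smooth density on that set, whose value at $T$ is continuous in $v$. This value is therefore an element of $Wh_T(\pi)$. Since $\pi$ is nonsingular, it is nonzero for some generic $T$ and some $w$. This proves (a), and completes the proof of i).

In ii) only the inequality remains to be proved. The argument is a version of Gelfand's trick. Let $\pi=\pi_\sigma$, $W=Wh_T(\pi)$ and $\Omega=M^oT$. Since $\cS V=0$, the algebra $\m_T$ acts on $W$ by $0$. So the stabilizer of $T$ in $M^o$ acts through a quotient of $\pi_1(\Omega)$. The set $\Omega$ is homotopy equivalent to the variety of idempotents of some rank $p$ in $J$. This is a point, a sphere of dimension at least $2$, a Grassmannian or the octonionic projective plane. It is simply connected unless $d=1$ and $0<p<n$, and then its fundamental group has order $2$. We write $W=W^+\oplus W^-$ accordingly.

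Let $\lambda,\lambda'$ both be in $W^+$ or both in $W^-$. For $v,w\in H^\infty$ put
\[
B_{\lambda,\lambda'}(v,w)=\int_\Omega\lambda(\pi(m)^{-1}v)\,\lambda'(\pi(m)^{-1}w)\,|\Delta(S)|^z\,dS,\qquad S=mT .
\]
By the spectral theorem in $J$, we can choose $m$ so that $Ad(m)^{\pm1}$ is bounded by a power of $(1+|S|)(1+|\Delta(S)|^{-1})$. The continuity of $\lambda$ and $\lambda'$ gives a bound of the same form for the first two factors, with an exponent independent of $v$ and $w$. Replacing $v$ by $fv$, $f\in\cO$, gives rapid decay at infinity. So for large $\operatorname{Re}z$ the integral converges and defines a continuous bilinear form. As a functional on $\mathcal V=V\otimes V^\tau$ it is killed by $\n$, and it transforms under $\m$ by a character depending on $z$.

The conjugate representation $\bar\pi$ satisfies the hypotheses of Proposition \ref{ann}, and it has the same $K$-types as $V^\tau$. So $V^\tau\cong\bar V$ by Lemma \ref{ktypes}(b). This gives a nondegenerate bilinear form on $V$ that is invariant as a functional on $\mathcal V$. By Schur's lemma it is $\epsilon$-symmetric, with $\epsilon=\pm1$. The space $\mathcal V^K$ is spanned by the tensors dual to its restrictions to the $F_y$. Hence every element of $\mathcal V^K$ is $\epsilon$-symmetric, and
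\[
B=B_{\lambda,\lambda'}-\epsilon B_{\lambda',\lambda}
\]
vanishes on $\mathcal V^K$.

The center $Z(G)$ acts trivially on $\mathcal V$. By Frobenius reciprocity, $B$ defines a $\g$-map from $\mathcal V$ to a representation induced from a character of $Z(G)M^oN$. That representation is a finite direct sum of series induced from characters of $P$. By [S] each summand contains a one dimensional $K$-type $t\sum\gamma_i$ with $0\leq t<1$, and we can choose $z$ so that all of the summands are irreducible. If $B\neq0$, the projection of $\mathcal V$ to some summand is onto. Any two points of $\Sigma(\sigma)$ are congruent modulo $2\Z^n$, so the $K$-type $t\sum\gamma_i$ occurs in $\mathcal V$ only for $t\in\Z$. The summand must therefore contain the trivial $K$-type. But then some $x\in\mathcal V^K$ has a nonzero image, and on $K$ that image is the constant $B(x)=0$. This contradiction shows that $B=0$.

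Replacing $v$ by $\phi v$, with $\phi\in C_c^\infty(\Omega)$, we conclude that $\lambda(v)\lambda'(w)=\epsilon\lambda'(v)\lambda(w)$ for all $v,w$. So $\dim W^\pm\leq1$.

It remains to see that $W^+$ and $W^-$ are not both nonzero when $d=1$ and $0<p<n$. We may take $T$ to be diagonal with entries $\pm1$. Let $L=SO(n)=K\cap M^o$. If $\lambda\in W^+$ (resp.\ $W^-$) is nonzero, the functions $l\mapsto\lambda(\pi(l)^{-1}v)$ are sections of the trivial (resp.\ the determinant) line bundle over the Grassmannian $LT$. They form a nonzero space that is stable under $L$ and under multiplication by polynomials, so they are dense. Thus if $W^+\neq0$ then $\pi$ has an $L$-fixed vector. If $W^-\neq0$ then $\pi|_L$ contains a constituent of $\Lambda^p\C^n$.

In the first case $\sigma$ is regular, by the Cartan--Helgason theorem. The highest weight vector of each $F_y$ is then fixed by the diagonal subgroup of $L$. It generates $F_y$ under $L$, since $\mathfrak{gl}(n,\C)$ is the sum of $\mathfrak{so}(n,\C)$ and a Borel subalgebra. So every $L$-type in $\pi$ has a nonzero vector fixed by the diagonal subgroup. As $\Lambda^p\C^n$ has none, $W^-=0$.
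\end{proof}

\section{Bessel models for automorphic representations.}

Let $\mathbf G$ be a simply connected algebraic group over $\Q$ whose real Lie algebra is $\g_o$. Assume that our parabolic subgroup comes from a parabolic subgroup $\mathbf M\mathbf N$ defined over $\Q$. We write $J(F)$ for the $F$-points of the dual of $\mathbf N$. For generic $T\in J(F)$ let $\mathbf H_T$ be the simply connected cover of the identity component of the stabilizer of $T$ in $\mathbf M$. For the symplectic group this is $Spin(T)$. Fix a nontrivial character $\psi$ of $\A/\Q$. For a smooth automorphic form $\Phi$ and $T\in J(\Q)$ put
\[
\Phi_T(g)=\int_{\mathbf N(\Q)\backslash\mathbf N(\A)}\Phi(xg)\,\psi(T(x))^{-1}dx .
\]

\begin{theorem}
Let $\Pi$ be an irreducible subrepresentation of $L^2(\mathbf G(\Q)\backslash\mathbf G(\A))$. Assume that $\Pi_\infty$ has a nonzero finite dimensional space of Bessel functionals. Then either $\Pi_\infty$ has a highest or lowest weight, or both of the following hold.
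\begin{description}
\item[i)] For every prime $\ell$ and every generic $T\in J(\Q_\ell)$, the group $\mathbf H_T(\Q_\ell)$ fixes all of the Bessel functionals of $\Pi_\ell$ attached to $T$.
\item[ii)] For every smooth $\Phi\in\Pi$ and every generic $T\in J(\Q)$, definite or not,
\[
\Phi_T(hg)=\Phi_T(g),\qquad h\in\mathbf H_T(\A),\ g\in\mathbf G(\A).
\]
\end{description}
\end{theorem}

\begin{proof}
Assume that $\Pi_\infty$ has neither a highest nor a lowest weight. By Proposition \ref{dichotomy}(b), the connected group $\mathbf H_T(\R)$ fixes its Bessel functionals. So $h\mapsto\Phi_T(hg)$ is left invariant under $\mathbf H_T(\Q)\mathbf H_T(\R)$. If $T$ is indefinite, this subgroup is dense in $\mathbf H_T(\A)$, by (B) and strong approximation [PR]. This proves ii) for indefinite $T$.

To prove i) we localize the Fourier expansion at two places, as Howe does for singular forms [H2]. Let $v\in\Pi_\ell$ be smooth, $h\in\mathbf H_T(\Q_\ell)$ and $w=hv-v$. Let $C$ be a compact open subgroup of $\mathbf M(\Q_\ell)$ that fixes $v$ and $hv$. Then $U=CT$ is compact and open. For $c\in C$ we have $w=chc^{-1}v-v$, and $chc^{-1}$ comes from $\mathbf H_{cT}(\Q_\ell)$. Let $w'$ be the spectral projection of $w$ to $U$, which is again a smooth vector.

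By Proposition \ref{dichotomy}(a) there are a smooth $v_\infty\in\Pi_\infty$ and a function $\phi\in C_c^\infty(J)$, supported in the generic indefinite elements, with $\phi v_\infty\neq0$. Let $v'$ be a nonzero smooth vector at the remaining places, and let $\Phi$ correspond to $\phi v_\infty\otimes w'\otimes v'$. Suppose that $g\in\mathbf G(\A)$ is trivial at $\infty$ and at $\ell$. Then $\Phi_S(g)=0$ unless $S$ is generic, indefinite and in $U$. For such an $S$ it is a multiple of the $S$-th coefficient of $v_\infty\otimes w\otimes v'$ at $g$, which is $0$ by the first paragraph. Hence $\Phi(g)=0$. By weak approximation $\Phi=0$, so $w'=0$. A Bessel functional attached to $T$ has the same value at $w$ and at $w'$, and i) follows.

Finally, $\mathbf H_T(\R)$ and the groups $\mathbf H_T(\Q_\ell)$ generate a dense subgroup of $\mathbf H_T(\A)$. So i) implies ii) for every generic $T$.
\end{proof}

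For the symplectic group, ii) is the statement that the Fourier coefficients are constant on spinor genera. Thus in degree at least $3$ the only square integrable forms with a classical Fourier expansion whose coefficients can vary within a spinor genus are those that generate a highest or lowest weight representation.

\medskip
\begin{center}
{\Large References}
\end{center}

\noindent[EHW] T. Enright, R. Howe, N. Wallach, A classification of unitary highest weight modules, Progr. Math. 40, Birkh\"auser, Boston, 1983, 97--143.

\noindent[FK] J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones, Oxford University Press, 1994.

\noindent[GW] R. Gomez, N. Wallach, Bessel models for general admissible induced representations: the compact stabilizer case, arXiv preprint, 2010.

\noindent[HC] Harish-Chandra, Representations of a semisimple Lie group on a Banach space I, Trans. Amer. Math. Soc. 75 (1953), 185--243.

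\noindent[H1] R. Howe, On a notion of rank for unitary representations of the classical groups, Harmonic Analysis and Group Representations, Liguori, Naples, 1982, 223--331.

\noindent[H2] R. Howe, Automorphic forms of low rank, Lecture Notes in Math. 880, Springer, 1981, 211--248.

\noindent[I] T. Ikeda, On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$, Ann. of Math. 154 (2001), 641--681.

\noindent[Ja] H. P. Jakobsen, Hermitian symmetric spaces and their unitary highest weight modules, J. Funct. Anal. 52 (1983), 385--412.

\noindent[Jo] K. Johnson, Degenerate principal series on tube type domains, Contemp. Math. 138 (1992), 175--187.

\noindent[LM] J. Lepowsky, G. McCollum, On the determination of irreducible modules by restriction to a subalgebra, Trans. Amer. Math. Soc. 176 (1973), 45--57.

\noindent[L] J.-S. Li, On the classification of irreducible low rank unitary representations of classical groups, Compositio Math. 71 (1989), 29--48.

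\noindent[M] C. C. Moore, The Mautner phenomenon for general unitary representations, Pacific J. Math. 86 (1980), 155--169.

\noindent[OZ] B. \O rsted, G. Zhang, Generalized principal series representations and tube domains, Duke Math. J. 78 (1995), 335--357.

\noindent[PR] V. Platonov, A. Rapinchuk, Algebraic Groups and Number Theory, Academic Press, Boston, 1994.

\noindent[R] C. Raicu, Characters of equivariant $D$-modules on spaces of matrices, Compositio Math. 152 (2016), 1935--1965.

\noindent[S] S. Sahi, Unitary representations on the Shilov boundary of a symmetric tube domain, Contemp. Math. 145 (1993), 275--286.

\noindent[W] N. Wallach, Generalized Whittaker vectors for holomorphic and quaternionic representations, Comment. Math. Helv. 78 (2003), 266--307.

\noindent[Z] G. Zhang, Some recurrence formulas for spherical polynomials on tube domains, Trans. Amer. Math. Soc. 347 (1995), 1725--1734.

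\end{document}
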